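\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\bwt}{\mathsf{BWT}}
\newcommand{\bbwt}{\mathsf{BBWT}}

\title{On the clustering effect of the bijective\\ Burrows-Wheeler transform: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bijective Burrows-Wheeler transform (BBWT) rearranges the symbols of a string by sorting the rotations of its Lyndon factors.
Bannai, I, and Nakashima showed that a string whose BBWT is a Fibonacci word is maximally incompressible by dictionary compression, although its image is highly compressible.
Their proof determines the inverse transform through Zeckendorf representations and then counts necklaces.
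In this paper, we give a short proof that never inverts the transform.
We show that if the BBWT of a string of length $n$ has no three equal consecutive symbols, then every substring longer than $\log_{3/2} n$ occurs at most three times in the string.
The theorem follows at once, for Fibonacci words of every index.
\end{abstract}

\section{Introduction}
The Burrows-Wheeler transform (BWT)~\cite{BW94} and its bijective variant (BBWT)~\cite{GS12} permute a string so that symbols with similar contexts become neighbours.
This clustering effect is usually exploited by run-length or statistical coding.
One can also ask whether it helps dictionary compression, which describes a string by copies of its own substrings.

The sizes of such descriptions include $b$ (bidirectional macro schemes), $z$ (LZ77), $v$ (lex-parse), $g$ and $g_{\mathrm{rl}}$ (grammars), and $r$ (run-length encoded BWT).
Up to constant factors, all of them are bounded from below by the smallest attractor size $\gamma$~\cite{KP18}, and hence by the substring complexity $\delta$~\cite{KNP23}.
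A binary string of length $n$ has $z=O(n/\log n)$, so $\delta=\Omega(n/\log n)$ is as large as possible.

Bannai, I, and Nakashima~\cite{BIN25} proved that BBWT can take $\delta$, $\gamma$, $b$, $v$, and $r$ from $\Omega(n/\log n)$ down to a constant.
Their theorem, stated below as Theorem~\ref{thm:main}, concerns the string $w$ whose BBWT is the Fibonacci word $F_k$.
Fibonacci words are well known to be compressible, so the task is to show $\delta(w)=\Omega(n/\log n)$.
To this end, they factorize the prefixes of $F_k$ and show that the LF mapping rotates the Zeckendorf representation of a position.
They then identify the Lyndon factors of $w$ with the binary necklaces that avoid $11$, count them, and show that the factors other than $\mathtt{a}$ occur uniquely in $w$.
In the arXiv version, the last steps are carried out for prime $k$.
We know of no other proof of the theorem.

For the ordinary BWT, it is known that short runs in the output force many distinct substrings in the input.
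Higgins~\cite{Hig12} characterized de Bruijn words and sets by their transforms.
Closest to our work, Fici and Gabory~\cite[Theorem~15]{FG} used a bound on the number of occurrences of a substring to show that a necklace has asymptotically maximal cyclic substring complexity if its BWT is a concatenation of permutations of the alphabet.
They deduced that the ordinary BWT can also reduce $\delta$ to a constant.
The bound $r=O(\delta\log\delta\max(1,\log\frac{n}{\delta\log\delta}))$ of Kempa and Kociumaka~\cite{KK22} likewise gives $\delta=\Omega(n/\log n)$ when $r=\Omega(n)$.
These results do not cover Theorem~\ref{thm:main}: BBWT reads each Lyndon factor cyclically, whereas a substring of $w$ may run from one factor into the next.
The bound $O(z\log^2 n)$ of Badkobeh et al.~\cite{BBK24} on the number of runs of the BBWT yields only $z(w)=\Omega(n/\log^2 n)$.

In this paper, we prove Theorem~\ref{thm:main} for all $k$ in two short steps.
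\begin{enumerate}
\item If $\bbwt(w)$ has no three equal consecutive symbols, then prepending a symbol to a pattern removes roughly a third or more of its cyclic occurrences in the Lyndon factors.
At logarithmic length, at most two remain (Lemma~\ref{lem:rows}).
\item Every occurrence of a pattern in $w$, except possibly the leftmost, is also a cyclic occurrence (Lemma~\ref{lem:leftmost}).
\end{enumerate}
The first step is the backward search of Ferragina and Manzini~\cite{FM05}, and plays the role of the occurrence bound in~\cite{FG}.
The second disposes of the factor boundaries.
The difference between ordinary and cyclic occurrences was studied by Bannai, K\"arkk\"ainen, K\"oppl, and Pi\k{a}tkowski~\cite{BKKP19} for their BBWT index.
Lemma~\ref{lem:leftmost} belongs to that circle of ideas, though we are not aware of an earlier statement in this form.

\section{Preliminaries}
Positions of a string start at $0$, and $w[i..j)=w[i]\cdots w[j-1]$.
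For a non-empty string $x$, let $x^\infty=xxx\cdots$.
Finite and infinite strings are compared lexicographically, with a proper prefix being smaller.
In this order, the strings that begin with a given prefix form an interval.

A non-empty string is a \emph{Lyndon word} if it is smaller than each of its non-trivial rotations, or equivalently, than each of its non-empty proper suffixes.
Every string is a unique concatenation of a non-increasing sequence of Lyndon words, its \emph{Lyndon factors}~\cite{CFL58}.
Equal factors are kept as separate members of the sequence.
The following inequalities are standard (compare~\cite{Duv83,DRR19}), and we include their proof.

\begin{lemma}\label{lem:lyndon}
Let $|w|=n$, and let $L$ be a Lyndon factor of $w$ that ends at position $s-1$.
Then, for every $t\in[0,s)$,
\[
w[s..n)\,L^\infty\;\le\;L^\infty\;\le\;w[t..s)^\infty .
\]
\end{lemma}
\begin{proof}
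The string $w[s..n)$ is a concatenation of factors $M\le L$, so for the first inequality it suffices to show $ML^\infty\le L^\infty$.
This is clear unless $M$ is a prefix of $L$.
In that case $L^\infty=MK^\infty$ for a rotation $K$ of $L$, and $K\ge L$.

For the second, write $w[t..s)=L^ey$ with $e\ge0$ maximal.
If $y$ is empty, we have equality.
Otherwise, $y$ begins with a non-empty suffix of a factor $M\ge L$, so $y\ge M\ge L$.
Since $L$ is not a prefix of $y$, the two have a first mismatch, where $y$ has the larger symbol.
Hence $(L^ey)^\infty>L^\infty$.
\end{proof}

\subsection{The Bijective BWT}
Let $i$ be a position of $w$, lying in the Lyndon factor $L=w[s'..s)$.
The \emph{row} of $i$ is
\[
R_i=w[i..s)\,L^\infty ,
\]
the infinite string obtained by reading $L$ cyclically from $i$.
Let $\pi(i)$ be the cyclic predecessor of $i$ in this factor, that is, $\pi(i)=i-1$ for $i>s'$ and $\pi(s')=s-1$.
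Then $\pi$ is a permutation of the positions, and
\begin{equation}\label{eq:step}
R_{\pi(i)}=w[\pi(i)]\,R_i .
\end{equation}
The string $\bbwt(w)$ lists the symbols $w[\pi(i)]$ in lexicographic order of the rows $R_i$.
This is the usual $\omega$-order of the rotations of the factors.
Equal rows contribute equal symbols, so ties do not matter.
The transform is a length-preserving bijection~\cite{GS12}.

\subsection{Repetitiveness Measures}
Let $S_m(w)$ be the number of distinct length-$m$ substrings of $w$, and let $\delta(w)=\max_{m\ge1}S_m(w)/m$.
This is the only measure that our argument handles directly.

For the others we follow the conventions of~\cite{BIN25}; in particular, no end marker is appended.
The string $\bwt(w)$ lists the last symbols of the sorted rotations of $w$, and $r(w)$ is its number of runs.
The measure $\gamma(w)$ is the least number of positions such that every non-empty substring has an occurrence containing one of them.
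The measure $b(w)$ is the least number of phrases in a partition of $w$ into explicit symbols and copies of other substrings of $w$, with no position depending circularly on itself.
Requiring each copy to come from an earlier position gives $z(w)$, and requiring it to come from the start of a smaller rotation gives $v(w)$.
Finally, $g(w)$ and $g_{\mathrm{rl}}(w)$ are the sizes of the smallest grammars generating only $w$, without and with run-length rules.

We use the same standard relations as~\cite{BIN25}, due to~\cite{KP18,KNP23,NOP21}:
\begin{equation}\label{eq:measures}
\delta\le\gamma=O(b),\qquad b\le v,\qquad b\le z=O(g_{\mathrm{rl}}),\qquad g_{\mathrm{rl}}\le g,\qquad \delta=O(r),
\end{equation}
and $v=O(r)$ for primitive strings.\footnote{The two relations involving $r$ are often stated with an end marker, but the usual arguments do not need one.
The number of distinct length-$m$ prefixes of rotations grows by at most $r-1$ when $m$ grows by one, since each additional left extension of a prefix needs a run boundary inside its range of the BWT.
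Thus $\delta\le r$.
For a primitive string, store explicitly the $r$ symbols that begin the runs of the BWT, and let every other position refer to the start of the lexicographically preceding rotation.
Adjacent copied positions then have adjacent references, apart from at most one wrap-around, so $v\le 2r+2$.}

\subsection{Fibonacci Words}
Let $F_0=\mathtt{b}$, $F_1=\mathtt{a}$, and $F_k=F_{k-1}F_{k-2}$ for $k\ge2$.
This recurrence is a grammar of size $O(k)=O(\log|F_k|)$.
Fibonacci words are primitive, and $r(F_k)=2$ for $k\ge2$~\cite{MRS03}.
The relations above therefore give the known bounds
\begin{equation}\label{eq:fib}
\mu(F_k)=
\begin{cases}
O(1) & \text{for } \mu\in\{\delta,\gamma,b,v,r\},\\
O(\log|F_k|) & \text{for } \mu\in\{z,g_{\mathrm{rl}},g\}.
\end{cases}
\end{equation}
By induction, every $F_k$ with $k\ge2$ is a concatenation of copies of $F_2=\mathtt{ab}$ and $F_3=\mathtt{aba}$.
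This gives the only property of Fibonacci words that our lower bound needs.

\begin{observation}\label{obs:runs}
No Fibonacci word has three equal consecutive symbols.
\end{observation}

\section{Strings whose BBWT is a Fibonacci word}
Our goal is the following theorem of Bannai, I, and Nakashima~\cite{BIN25}.

\begin{restatable}{theorem}{mainTheorem}\label{thm:main}
Suppose that $\bbwt(w)=F_k$ with $k\ge2$, and let $n=|w|$. Then
\[
\mu(\bbwt(w))=
\begin{cases}
O\bigl(\frac{\log n}{n}\,\mu(w)\bigr) & \text{for } \mu\in\{\delta,\gamma,b,v,r\},\\[3pt]
O\bigl(\frac{\log^2 n}{n}\,\mu(w)\bigr) & \text{for } \mu\in\{z,g_{\mathrm{rl}},g\}.
\end{cases}
\]
\end{restatable}

For a string $p$, let $N(p)$ be the number of positions $i$ of $w$ such that $R_i$ begins with $p$.
These positions are the \emph{cyclic occurrences} of $p$.
We begin by showing that a long string has few of them.

\begin{lemma}\label{lem:rows}
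If $|w|=n$ and $\bbwt(w)$ has no three equal consecutive symbols, then $N(p)\le 2+(2/3)^{|p|}\,n$ for every string $p$.
\end{lemma}
\begin{proof}
The rows that begin with $p$ are consecutive in sorted order, so they contribute a substring of $\bbwt(w)$ of length $N(p)$.
By~\eqref{eq:step}, a symbol $c$ appears exactly $N(cp)$ times in this substring.
Among any three consecutive symbols, at least one differs from $c$.
Hence
\[
N(cp)-2\;\le\;N(p)-\lfloor N(p)/3\rfloor-2\;\le\;\tfrac23\,\bigl(N(p)-2\bigr).
\]
The empty string has $n$ cyclic occurrences, and the lemma follows by induction on $|p|$.
\end{proof}

Next we pass from cyclic occurrences to ordinary ones.
This step holds for every string $w$.

\begin{lemma}\label{lem:leftmost}
If $p$ occurs in $w$ at position $i$ and also at an earlier position, then $R_i$ begins with $p$.
Consequently, $p$ occurs at most $N(p)+1$ times in $w$.
\end{lemma}
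\begin{proof}
Let $n=|w|$, and let $L$ be the Lyndon factor containing $i$, ending at position $s-1$.
If the occurrence at $i$ lies inside $L$, there is nothing to prove.
Otherwise $p=w[i..s)\,x$, where $x$ occurs at $s$, and we must show that $L^\infty$ begins with $x$.

The earlier occurrence of $p$ gives an occurrence of $x$ at some $t<s$.
So $x$ is a prefix of $w[t..s)\,x$, and by iteration, of $w[t..s)^\infty$.
Thus both outer terms of the inequality
\[
w[s..n)\,L^\infty\;\le\;L^\infty\;\le\;w[t..s)^\infty
\]
of Lemma~\ref{lem:lyndon} begin with $x$, and so does the middle one.
\end{proof}

\begin{corollary}\label{cor:delta}
If $|w|=n$ and $\bbwt(w)$ has no three equal consecutive symbols, then $\delta(w)=\Omega(n/\log n)$.
\end{corollary}
\begin{proof}
Let $m=\lfloor\log_{3/2}n\rfloor+1$.
A string $p$ of length $m$ has $N(p)<3$ by Lemma~\ref{lem:rows}, so it occurs at most three times in $w$ by Lemma~\ref{lem:leftmost}.
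Therefore $\delta(w)\ge S_m(w)/m\ge (n-m+1)/(3m)$.
\end{proof}

It remains to apply this to Fibonacci words.

\mainTheorem*
\begin{proof}
Observation~\ref{obs:runs} and Corollary~\ref{cor:delta} give $\delta(w)=\Omega(n/\log n)$.
By~\eqref{eq:measures}, $\mu(w)=\Omega(n/\log n)$ for all eight measures.
Comparing this with~\eqref{eq:fib} proves both bounds.
\end{proof}

To illustrate Lemma~\ref{lem:leftmost}, take the example of~\cite{BIN25}, written as a product of its Lyndon factors:
\[
\bbwt^{-1}(F_7)=\mathtt{abbb}\cdot\mathtt{aabab}\cdot\mathtt{aaabb}\cdot\mathtt{aaaaab}\cdot\mathtt{a}.
\]
The string $\mathtt{baa}$ occurs at positions $3$, $8$, and $13$, each time across a factor boundary.
The rows $R_8=\mathtt{b}(\mathtt{aabab})^\infty$ and $R_{13}=\mathtt{b}(\mathtt{aaabb})^\infty$ begin with $\mathtt{baa}$, while $R_3=\mathtt{b}(\mathtt{abbb})^\infty$ does not.
The exception for the leftmost occurrence is thus necessary.

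\section{Discussion}
The proof in~\cite{BIN25} gives an explicit description of the Lyndon factors of $\bbwt^{-1}(F_k)$, which ours does not.
In return, Corollary~\ref{cor:delta} applies to every image with runs of length at most two, over any alphabet.
For example, the length-$n$ prefix of $(\mathtt{ab})^\infty$ has constant $z$ and $g_{\mathrm{rl}}$.
On its preimage, BBWT therefore reduces these two measures by a factor of $\Omega(n/\log n)$ as well, and it does so at every length $n$.

\end{document}
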